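\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\ptr}[2]{\xrightarrow[#2]{#1}}
\newcommand{\wb}{\approx}
\newcommand{\gb}{\approx_{\mathrm g}}
\newcommand{\bb}{\approx_{\mathrm{br}}}
\newcommand{\inert}{\rightsquigarrow}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\seal}{\mathrm{seal}}

\title{Weak Bisimilarity without Choice:\\ Provenance and Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
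\maketitle

\begin{abstract}
Bisimilarity is not a congruence for the pi-calculus, because an input can identify two channels and so enable a new communication. Without choice and matching, the known counterexample needs both restriction and replication. Hirschkoff and Pous proved that strong bisimilarity is a congruence on finite choice-free processes, and left the weak case open.

We show that weak bisimilarity is not a congruence on these processes. It also fails to be one when replication is allowed and restriction is not. Thus, in the absence of choice and matching, it is a congruence exactly when both operators are absent. Our main tool is to track the \emph{provenance} of a transition, which governs communication but is invisible to bisimulation.

We prove that congruence is recovered for finite processes whose private channels are linear and never sent. For finite choice-free processes in general, the failure is as bad as it can be: every set of name identifications is the set under which some two such processes are bisimilar.
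\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is \emph{substitution closure}: the property that equivalent processes stay equivalent when some of their channels are identified. In the pi-calculus~\cite{MPW92}, bisimilarity needs this property in order to be a congruence, because an input prefix can replace one channel by another. It does not have it. The processes
\[ a \mid \ov b \qquad\text{and}\qquad a.\ov b+\ov b.a \]
are bisimilar, but if we replace $b$ by $a$, only the first can perform a communication. The usual remedy is to check bisimilarity under all substitutions.

This example relies on choice, and many presentations of the pi-calculus have neither choice nor matching. Is the remedy needed there? It is not if outputs have no continuations~\cite{ACS98}. For the synchronous calculus it is~\cite{BS98,SW01}, as witnessed by
\begin{equation}\label{eq:known}
 !a.\ov b.\tau.c \mid\; !\ov b.a.\tau.c \qquad\text{and}\qquad !(\nu w)(a.\ov w\mid \ov b.w.c).
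\end{equation}
This second example uses both restriction and replication, and one may ask whether both are necessary. Hirschkoff and Pous showed that \emph{strong} bisimilarity is a congruence if replication is dropped~\cite{HP08}, and also if restriction is dropped and replication is confined to the top level~\cite{HP10}. The conclusion of~\cite{HP08} asks whether the analysis of the finite calculus extends to \emph{weak} bisimilarity, which is the equivalence used in most applications. To our knowledge, this question has remained open.

The main contribution of this paper is a negative answer, as part of a complete classification. The following table says whether bisimilarity is a congruence in each calculus without choice and matching.
\begin{center}
\begin{tabular}{lll}
 & strong & weak\\ \hline
neither operator & yes \cite{HP08} & yes (Theorem~\ref{thm:wired})\\
restriction only & yes \cite{HP08} & \textbf{no} (Theorem~\ref{thm:res})\\
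replication only & yes, for top-level replication \cite{HP10} & \textbf{no}, even then (Theorem~\ref{thm:rep})\\
both operators & no \cite{BS98,SW01} & no \cite{BS98,SW01}
\end{tabular}
\end{center}

Our transition annotations resemble those in {\AA}man Pohjola's semantics for psi-calculi~\cite{AP20}. There, each transition is annotated with a provenance that describes the prefix it stems from. The communication rule reads provenances, and bisimulation ignores them. His bisimilarity is compositional all the same, but it quantifies over extensions of the environment, and hence over changes in channel connectivity. Our question is whether the analogous quantification is redundant when there is no choice. In other words: does behaviour reveal which pairs of provenances are active at the same time?

We use provenances in two ways. To build a counterexample, we let each prefix report its provenance on private channels, and attach a continuation to each pair of provenances. Two continuations can then be exchanged without any visible effect, until the channels become connected. To prove congruence, we order provenances by causality, and show that no such exchange is possible in a finite partial order.

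\paragraph{Contributions} In detail, our results are as follows.
\begin{itemize}
\item We give two finite choice-free processes that are branching bisimilar, but have different weak traces once two names are identified. So no equivalence between branching bisimilarity and weak trace equivalence is a congruence on the finite calculus. (Section~\ref{sec:res})
\item We give a counterexample for weak bisimilarity that has no restriction, and uses only top-level replicated inputs. (Section~\ref{sec:rep})
\item We prove that weak bisimilarity is closed under substitution for finite processes in which each private channel has at most one sender and one receiver, and is never sent. Allowing two senders is enough for the first counterexample. (Section~\ref{sec:wired})
\item We show that the set of substitutions under which two finite choice-free processes are weakly bisimilar can be prescribed arbitrarily, subject only to invariance under renaming. (Section~\ref{sec:expr})
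\end{itemize}

\section{Definitions}\label{sec:defs}

This section recalls the calculus and its equivalences; see~\cite{SW01} for a fuller account. Apart from the provenance annotations and the terminology of Definition~\ref{def:wire}, everything is standard. Lower-case letters $a,b,\dots,x,y$ range over an infinite set of names.

\begin{defi}[Processes]
The \emph{processes} are given by the grammar
\[ P ::= \nil \;\;\big|\;\; a(x).P \;\;\big|\;\; \out an.P \;\;\big|\;\; P\mid P \;\;\big|\;\; (\nu x)P \;\;\big|\;\; !P. \]
We write $\Pi^{\nu,!}$ for the whole language, $\Pi^{\nu}$ for the \emph{finite} processes (those without replication), $\Pi^{!}$ for those without restriction, and $\Pi$ for those with neither.
\end{defi}

In the prefixes above, $a$ is the \emph{subject} and $n$ is the \emph{object}. We identify processes up to structural congruence, which is generated by alpha-conversion, the commutative monoid laws for $\mid$ and $\nil$, the usual scope laws for restriction, and $!P\equiv P\mid\;!P$. Substitutions $\sigma$ map names to names and avoid capture.

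Most of our examples pass no data. We fix a free name $o$, and write $\ov a.P$ for $\out ao.P$. We write $a.P$ for $a(x).P$ when $x$ is not free in $P$, and we omit trailing occurrences of $\nil$. A silent prefix $\tau.P$ can be read as $(\nu w)(\ov w\mid w.P)$ with $w$ fresh.

\begin{defi}[Provenances]
In a finite process, we give each occurrence of a prefix its own index, which it keeps under substitutions and transitions. A prefix \emph{guards} the prefixes in its continuation, and is \emph{active} if nothing guards it. The \emph{provenance} of a transition is the set of indices of the prefixes that it fires.
\end{defi}

The provenances of~\cite{AP20} record a subject and its enclosing binders. We record the occurrence, because we need to tell apart two prefixes with the same subject.

\begin{defi}[Operational semantics]
Transitions are given by Table~\ref{tab:sos}. We omit the provenance when it is irrelevant, and always do so for processes with replication. A \emph{run} is a finite sequence of transitions. We write $\Rightarrow$ for $\tr{\tau}^*$. A \emph{weak $\mu$-transition} is $\Rightarrow\tr{\mu}\Rightarrow$ if $\mu\neq\tau$, and $\Rightarrow$ if $\mu=\tau$.
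\end{defi}

\begin{table}[t]
\[
\begin{array}{lrcll}
\textsc{In} & (\nu\tilde x)(a(y)^i.P\mid R) & \ptr{a\,n}{\{i\}} & (\nu\tilde x)(P\{n/y\}\mid R) & a,n\notin\tilde x\\[2ex]
\textsc{Out} & (\nu\tilde x)(\out an^i.P\mid R) & \ptr{\ov a\,n}{\{i\}} & (\nu\tilde x)(P\mid R) & a,n\notin\tilde x\\[2ex]
\textsc{Open} & (\nu n)(\nu\tilde x)(\out an^i.P\mid R) & \ptr{\ov a(n)}{\{i\}} & (\nu\tilde x)(P\mid R) & a,n\notin\tilde x,\ a\neq n\\[2ex]
\textsc{Com} & (\nu\tilde x)(\out an^i.P\mid a(y)^j.Q\mid R) & \ptr{\tau}{\{i,j\}} & (\nu\tilde x)(P\mid Q\{n/y\}\mid R) &
\end{array}
\]
\caption{Early operational semantics, up to structural congruence. Erasing the provenances under the arrows gives the usual transitions.}
\label{tab:sos}
\end{table}

\begin{defi}[Bisimilarities]
Let $\mathcal R$ be a symmetric relation on processes. Consider all $P\mathrel{\mathcal R}Q$ and $P\tr{\mu}P'$ such that no bound name of $\mu$ is free in $Q$.
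\begin{enumerate}
\item $\mathcal R$ is a \emph{weak (early) bisimulation} if $Q$ always has a weak $\mu$-transition to some $Q'$ with $P'\mathrel{\mathcal R}Q'$.
\item $\mathcal R$ is a \emph{weak ground bisimulation} if the same holds, except that inputs need only be matched when the received name is fresh for $P$ and $Q$.
\item $\mathcal R$ is a \emph{branching bisimulation}~\cite{GW96} if always either $\mu=\tau$ and $P'\mathrel{\mathcal R}Q$, or $Q\Rightarrow Q_0\tr{\mu}Q'$ with $P\mathrel{\mathcal R}Q_0$ and $P'\mathrel{\mathcal R}Q'$.
\end{enumerate}
The largest such relations are written $\wb$, $\gb$ and $\bb$ respectively.
\end{defi}

These are equivalences, and ${\bb}\subseteq{\wb}\subseteq{\gb}$. A \emph{trace} is the sequence of visible labels of a run. An equivalence \emph{respects traces} if related processes have the same traces among those that receive only fresh names. All three bisimilarities do so.

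We use two standard facts~\cite{SW01}. First, $\wb$ is preserved by output prefix, parallel composition, restriction and replication, and by an input prefix whose variable is unused. Second, if $P\sigma\wb Q\sigma$ for all $\sigma$, then $C[P]\wb C[Q]$ for all contexts $C$.

Two simple kinds of private channel play a special role.

\begin{defi}[Wires and merges]\label{def:wire}
Let $x$ be a restricted name of a finite process. Suppose that $x$ is never an object, and is the subject of at most one input. Then $x$ is a \emph{wire} if it is the subject of at most one output. It is a \emph{merge} if all outputs with subject $x$ are $\out xo.\nil$, for one and the same free name $o$. We write $P\inert P'$ if $P\tr{\tau}P'$ by a communication on a wire or a merge. A process is \emph{wired} if it is finite and all its restricted names are wires.
\end{defi}

The next lemma is a familiar property of linear channels (cf.~\cite{KPT99}).

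\begin{lem}[Inert steps]\label{lem:inert}
If $P\inert P'$ then $P\bb P'$.
\end{lem}

\begin{proof}
We show that $\inert$, its converse and the identity together form a branching bisimulation. Let $P\inert P'$ by a communication on $x$ with provenance $\pi$. To match a transition of $P'$, the process $P$ first moves to $P'$.

Now let $P\tr{\mu}P''$ have provenance $\pi'$. If $\pi$ and $\pi'$ are disjoint, the two transitions commute. Since $x$ is never an object, it is still a wire or merge in $P''$. Hence $P'\tr{\mu}P'''$ and $P''\inert P'''$ for some $P'''$. If $\pi$ and $\pi'$ overlap, the transition is a communication on $x$. It uses the only input on $x$, and either the same output or an identical one. So $\mu=\tau$ and $P''=P'$.
\end{proof}

\section{Meta-theory}\label{sec:meta}

We first give the two counterexamples. We then prove congruence for wired processes, and explain how each counterexample escapes that proof.

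\subsection{Restriction without replication}\label{sec:res}

The encoding of choice in~\cite{AP20} runs the summands in parallel, and uses tags to disable those that were not chosen. The pi-calculus offers no way of withdrawing an active prefix on a public channel. We therefore keep the prefixes that were not chosen, and arrange that they look the same whichever choice was made.

\begin{defi}[The switch]\label{def:switch}
Let $a,b$ be names, possibly equal, and let $X,Y$ be finite processes. Take distinct fresh names $u,v$ and $\tilde w=w_{00},w_{01},w_{10},w_{11}$. For $i,j\in\{0,1\}$, let $Z_{ij}=X$ if $i=j$ and $Z_{ij}=Y$ otherwise. Define
\begin{align*}
A_i &= a.(\ov u\mid\ov{w_{i0}}\mid\ov{w_{i1}}),\\
B_j &= \ov b.(\ov v\mid w_{0j}.Z_{0j}\mid w_{1j}.Z_{1j}),\\
G_{a,b}(X,Y) &= (\nu u,v,\tilde w)(A_0\mid v.A_1\mid B_0\mid u.B_1).
\end{align*}
For finite $Z,Z'$ and fresh $p,q,r$, we also define
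\[ T_{a,b}(Z,Z')=(\nu u,v,p,q,r)\bigl(\ov p\mid q.Z'\mid a.(\ov u\mid\ov q\mid\ov r)\mid\ov b.(\ov v\mid p.Z'\mid r.Z)\bigr). \]
\end{defi}

There are two inputs on $a$ and two outputs on $b$, of which $A_0$ and $B_0$ are active at first. Either input releases $B_1$ through the merge $u$, and either output releases $A_1$ through the merge $v$. The wire $w_{ij}$ starts $Z_{ij}$ once both $A_i$ and $B_j$ have fired. The process $T_{a,b}$ describes what is left after one input and one output.

\begin{lem}[Exchanging continuations]\label{lem:switch}\leavevmode
\begin{enumerate}
\item If $a\neq b$ then $G_{a,b}(X,Y)\bb G_{a,b}(Y,X)$.
\item $G_{a,a}(X,Y)$ has exactly one $\tau$-transition, whose target is $\bb X\mid T_{a,a}(X,Y)$.
\item $T_{a,a}(X,Y)$ has exactly one $\tau$-transition, whose target is $\bb X\mid Y\mid Y$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the subscripts $a,b$, and write $\nu(\cdots)$ for $(\nu u,v,\tilde w)(\cdots)$. Suppose that exactly $A_i$ and $B_j$ have fired. Perform the communications on $u$, $v$ and $w_{ij}$, if they have not taken place already. The result is
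\[ Z_{ij}\mid\nu\bigl(\ov{w_{ij'}}\mid w_{i'j}.Z_{i'j}\mid A_{i'}\mid B_{j'}\bigr), \qquad\text{where } i'=1-i,\ j'=1-j. \]
Rename $w_{ij'},w_{i'j},w_{i'j'}$ to $p,q,r$. Since $Z_{i'j'}=Z_{ij}$ and $Z_{ij'}=Z_{i'j}$, this process is
\begin{equation}\label{eq:state}
X\mid T(X,Y)\quad\text{if } i=j,\qquad\qquad Y\mid T(Y,X)\quad\text{if } i\neq j.
\end{equation}

(1) As $a\neq b$, the only transitions of $G(X,Y)$ are the inputs of $A_0$ and the output of $B_0$. After one further $\inert$ step, they lead respectively to
\begin{align*}
G^{\mathrm{in}}(X,Y)&=\nu(\ov{w_{00}}\mid\ov{w_{01}}\mid v.A_1\mid B_0\mid B_1),\\
G^{\mathrm{out}}(X,Y)&=\nu(A_0\mid A_1\mid w_{00}.Z_{00}\mid w_{10}.Z_{10}\mid u.B_1).
\end{align*}
The process $G^{\mathrm{in}}(X,Y)$ has exactly two transitions, both labelled $\ov b\,o$, which stem from $B_0$ and $B_1$. By Lemma~\ref{lem:inert}, their targets are branching bisimilar to the two processes in~\eqref{eq:state}. Likewise, the transitions of $G^{\mathrm{out}}(X,Y)$ are two inputs $a\,n$ for each $n$. They stem from $A_0$ and $A_1$, and have the same two targets up to $\bb$.

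Exchanging $X$ and $Y$ only exchanges the two processes in~\eqref{eq:state}. Hence $G^{\mathrm{in}}(X,Y)$ and $G^{\mathrm{in}}(Y,X)$ match each other's transitions with branching bisimilar targets, and so are branching bisimilar. The same holds for $G^{\mathrm{out}}$. By Lemma~\ref{lem:inert} again, it holds for $G$.

(2) The only possible communication is between $A_0$ and $B_0$. Apply~\eqref{eq:state} with $i=j=0$, and Lemma~\ref{lem:inert}.

(3) The only possible communication is on $a$. It is followed by $\inert$ steps on $p,q,r$, which lead to $X\mid Y\mid Y\mid(\nu u,v)(\ov u\mid\ov v)$. The last component has no transitions.
\end{proof}

Note that the bisimulation in (1) matches the second action with one of a different provenance. The communication in (2) has no such freedom.

We say that a process \emph{has the trace $c\,a$} if it has a trace consisting of an input on $c$ followed by an input on $a$. In our examples the received names are unused, so it does not matter what they are. For the rest of this subsection and the next, $a,b,c,d,k,o$ are distinct.

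\begin{thm}[Restriction alone]\label{thm:res}
Let $P=G_{a,b}(c,\nil)$ and $Q=G_{a,b}(\nil,c)$. Then $P\bb Q$, and $P\{a/b\}$ has the trace $c\,a$, but $Q\{a/b\}$ does not. Consequently, no equivalence on $\Pi^\nu$ that contains $\bb$ and respects traces is a congruence.
\end{thm}

\begin{proof}
Lemma~\ref{lem:switch}(1) gives $P\bb Q$. By Lemma~\ref{lem:switch}(2), $P\{a/b\}$ moves silently to a process bisimilar to $c\mid T_{a,a}(c,\nil)$, which has the trace $c\,a$.

The process $Q\{a/b\}$ has no transition on $c$. Its only $\tau$-transition leads to $T_{a,a}(\nil,c)$, up to $\bb$. This has no transition on $c$ either, and its only $\tau$-transition leads to $c\mid c$, up to $\bb$. None of them has the trace $c\,a$, since $c\mid c$ never acts on $a$.

Finally, consider the context
\begin{equation}\label{eq:ctx}
C=\out da\mid d(b).[\cdot].
\end{equation}
For any $R$, the process $C[R]$ has the trace $c\,a$ if and only if $R\{a/b\}$ has it. So $C[P]$ and $C[Q]$ have different traces.
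\end{proof}

\subsection{Replication without restriction}\label{sec:rep}

Without restriction there are no private channels on which to report a provenance. Instead, we use a replicated server that offers each first action of a process on its own, as a prefix guarding everything else. This erases the information about which prefixes were active together. To make the exchange undetectable, we let the original process reduce to a call to the server. Define
\[ R=b.\ov a.\ov c.\ov k \qquad\text{and}\qquad H=a.c\mid\ov b\mid R. \]
Up to the unused received names, $H$ has four transitions: on $a$, on $\ov b$, on $b$, and a communication on $b$. They are represented by
\begin{align*}
U_1&=a.(c\mid\ov b\mid R), & U_2&=\ov b.(a.c\mid R),\\
U_3&=b.(a.c\mid\ov b\mid\ov a.\ov c.\ov k), & U_4&=a.c\mid\ov a.\ov c.\ov k.
\end{align*}
The server is $M={!k.U_1}\mid{!k.U_2}\mid{!k.U_3}\mid{!k.U_4}$. Observe that
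\begin{equation}\label{eq:loop}
H\tr{\tau}U_4\tr{\tau}c\mid\ov c.\ov k\tr{\tau}\ov k.
\end{equation}

\begin{thm}[Replication alone]\label{thm:rep}
Let $P=M\mid H$ and $Q=M\mid\ov k$. Then $P\wb Q$, and $P\{a/b\}$ has the trace $c\,a$, but $Q\{a/b\}$ does not. Consequently, no equivalence on $\Pi^{!}$ that contains $\wb$ and respects traces is a congruence.
\end{thm}

\begin{proof}
Let $\mathcal R$ consist of the identity, the pairs
\[ (M\mid H\mid S,\;\; M\mid\ov k\mid S)\qquad\text{for } S\in\Pi^{!}, \]
and their converses. We show that $\mathcal R$ is a weak bisimulation. By~\eqref{eq:loop}, the left process moves silently to the right one, and can then copy any of its transitions. For a transition of the left process there are three cases.
\begin{itemize}
\item No prefix of $H$ fires. Then the transition takes $M\mid S$ to some $M\mid S'$. The right process does the same, and the results are related.
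\item Exactly one prefix of $H$ fires, either visibly or in a communication with $M\mid S$. The right process first uses $\ov k$ to obtain the corresponding $U_i$, where $i\le 3$. It then fires the prefix of $U_i$ in the same way, and the results are identical.
\item Two prefixes of $H$ communicate. The right process uses $\ov k$ to obtain $U_4$, and the results are identical.
\end{itemize}
Taking $S=\nil$ gives $P\wb Q$.

Let $\sigma=\{a/b\}$. In $P\sigma$, the first two components of $H\sigma$ can communicate. This leads to $M\sigma\mid c\mid a.\ov a.\ov c.\ov k$, which has the trace $c\,a$.

The processes that $Q\sigma$ reaches silently are $M\sigma\mid V$, where $V$ is one of
\[ \ov k,\quad U_1\sigma,\quad U_2\sigma,\quad U_3\sigma,\quad U_4,\quad c\mid\ov c.\ov k. \]
Only the last has an input on $c$. It leads to $M\sigma\mid\ov c.\ov k$, which has neither a $\tau$-transition nor an input on $a$. So $Q\sigma$ does not have the trace $c\,a$. The last claim follows using the context~\eqref{eq:ctx}, which contains no restriction.
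\end{proof}

\subsection{Wired processes}\label{sec:wired}

We now prove that weak bisimilarity is closed under substitution for wired processes. These include all of $\Pi$, with or without silent prefixes. They may pass names, both on public channels and on wires.

The outline follows Hirschkoff and Pous~\cite{HP08}. If two prefixes are active together, they can fire in either order, and a bisimilar process must match both orders. Trouble arises only if, in both answers, the second prefix depends on the first. They call this a \emph{mutual desynchronisation}, and exclude it for processes built from prefixing and parallel composition. There, dependencies form a forest. Wires can create any finite partial order, so we need a new argument.

The \emph{language} of a finite poset with labels in $\{0,1\}$ is the set of label sequences of the initial segments of its linear extensions.

\begin{lem}[No mutual desynchronisation]\label{lem:poset}
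Let $E$ be a finite poset with labels in $\{0,1\}$. For $i\in\{0,1\}$, let $D_i\subseteq E$ be a downward closed set whose minimal elements all have label $i$, and which contains an element with label $1-i$. Then $E\setminus D_0$ and $E\setminus D_1$ have different languages.
\end{lem}

\begin{proof}
For $k\ge1$, let $\mathit{alt}_j^k$ be the alternating word of length $k$ that starts with $j$. For $U\subseteq E$, let $N_j^k(U)$ be the set of all $e\in U$ such that $U$ contains a chain $e_1<\dots<e_k\le e$ in which $e_1,\dots,e_k$ spell $\mathit{alt}_j^k$.

\emph{The language of $U$ determines $|N_j^k(U)|$.} It determines $|U|$, the length of its longest words. We claim that $|U\setminus N_j^k(U)|$ is the greatest length of a word in the language that does not have $\mathit{alt}_j^k$ as a subsequence. No such word is longer, since an initial segment that contains an element of $N_j^k(U)$ also contains its chain.

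To attain the bound, let $h(e)$ be the greatest $r$ with $e\in N_j^r(U)$, or $0$ if there is none. Then $h$ is monotone. If $h(e)=0$, the label of $e$ is $1-j$. If $h(e)=r>0$, it is the last letter of $\mathit{alt}_j^r$, since otherwise $e$ would extend its own chain. List the elements with $h(e)<k$ by increasing $h$, breaking ties in accordance with $<$. This is an initial segment of a linear extension. Its word consists of constant blocks numbered $0,\dots,k-1$. In an occurrence of $\mathit{alt}_j^k$, the $r$-th letter would lie in block $r$ or later, which is impossible for $r=k$. This proves the claim.

\emph{Lost chains can be extended.} Put $\Lambda_j^k(D)=N_j^k(E)\setminus N_j^k(E\setminus D)$. We show that
\begin{equation}\label{eq:ascent}
\Lambda_{1-i}^k(D_i)\subseteq\Lambda_i^{k+1}(D_i).
\end{equation}
Let $e\in\Lambda_{1-i}^k(D_i)$, with chain $e_1<\dots<e_k\le e$ in $E$. Some element of this chain lies in $D_i$, and hence $e_1$ does. As $e_1$ has label $1-i$, there is a minimal $e_0<e_1$ in $D_i$, and it has label $i$. So $e\in N_i^{k+1}(E)$. On the other hand, $N_i^{k+1}(E\setminus D_i)\subseteq N_{1-i}^k(E\setminus D_i)$, by dropping the first element of a chain. So $e\notin N_i^{k+1}(E\setminus D_i)$, which proves~\eqref{eq:ascent}.

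Suppose now that the two languages are equal. Since $N_j^k(E\setminus D)\subseteq N_j^k(E)$, the first step shows that $|\Lambda_j^k(D_0)|=|\Lambda_j^k(D_1)|$. Call this number $\lambda_j^k$. Applying~\eqref{eq:ascent} alternately to $D_0$ and $D_1$ gives
\[ \lambda_1^1\le\lambda_0^2\le\lambda_1^3\le\lambda_0^4\le\cdots. \]
We have $\lambda_1^1\ge1$, because $D_0$ contains an element with label $1$. But $\lambda_j^k=0$ for $k>|E|$, a contradiction.
\end{proof}

To apply the lemma, we extract a poset from the provenances of a wired process. Take all bound names to be distinct from each other and from the other names under consideration. A prefix is \emph{public} if its subject is not a wire. Wires are never objects, so no variable is ever instantiated with a wire. It follows that transitions and substitutions preserve being wired and being public, and that \textsc{Open} never applies.

\begin{defi}[Events]
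An \emph{event} of a wired process is either a public prefix, or the pair of the input and the output on a wire. A set of events is a \emph{configuration} if it can be listed so that every prefix guarding a prefix of a listed event belongs to an earlier event.
\end{defi}

Configurations are closed under union, so there is a largest one. We call its events \emph{live}. On live events, let $<$ be the transitive closure of the relation ``a prefix of $e$ guards a prefix of $f$''. This is a strict partial order, and its downward closed sets are the configurations. We write $\norm P$ for the number of live public events of $P$.

A transition is \emph{plain} if it is visible or is a communication on a wire. Its provenance is then a single event. Every other transition is a communication that fires two public events. A run is plain if all its transitions are.

\begin{lem}[Runs]\label{lem:runs}
Let $P$ be wired.
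\begin{enumerate}
\item The events fired in a run from $P$ to $P'$ form a configuration $D$. The live events of $P'$ are those of $P$ outside $D$.
\item Let $D$ be a configuration, and choose a name to be received by each public input in $D$. Every linear extension of $D$ is the sequence of provenances of a plain run that receives these names. Neither the label of an event nor the final process depends on the linear extension.
\end{enumerate}
\end{lem}

\begin{proof}
A prefix that has not fired is active exactly when all its guards have fired. An active public prefix can always fire visibly. An active prefix on a wire can fire exactly when its partner is active. Hence runs fire configurations, and the runs in (2) exist.

The final process is obtained by deleting the fired prefixes and instantiating the variables of the fired inputs. This does not change which of the remaining prefixes guard which, so (1) follows. In a plain run, a public input receives the chosen name, and an input on a wire receives the instantiated object of its partner. The binder of a variable guards all prefixes in which it occurs. So all values are determined by recursion on $<$, regardless of the order of firing.
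\end{proof}

\begin{lem}[Plain answers]\label{lem:plain}
Let $P\gb Q$ be wired. Suppose that $P$ has a plain run to $P'$ that receives distinct names fresh for $P$ and $Q$. Then $Q$ has a plain run with the same trace to some $Q'\gb P'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:runs}, a wired process $R$ has a trace of length $\norm R$ that receives fresh names, and has no longer trace. So ground bisimilar wired processes have the same norm.

Let the given run have $m$ visible transitions. By bisimilarity, $Q$ has a run with the same trace to some $Q'\gb P'$. Let it contain $l$ transitions that are not plain. By Lemma~\ref{lem:runs}(1),
\[ \norm Q-m-2l=\norm{Q'}=\norm{P'}=\norm P-m=\norm Q-m. \]
Hence $l=0$.
\end{proof}

The next lemma says that, for wired processes, behaviour does reveal which provenances are active together.

\begin{lem}[Matching active pairs]\label{lem:pairs}
Let $P\gb Q$ be wired, and let $y$ be fresh for both. Suppose that $P$ has an active public output $\out bn$ and an active public input on $a$. Let $P'$ result from firing both visibly, with labels $\ov b\,n$ and $a\,y$. Then $Q\inert^*Q_0$ for some $Q_0$ that also has an active output $\out bn$ and an active input on $a$, such that firing both with the same labels gives some $Q'\gb P'$.
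\end{lem}

\begin{proof}
The process $P$ reaches $P'$ by firing the two prefixes in either order. By Lemma~\ref{lem:plain}, $Q$ has two plain runs that match these:
\begin{itemize}
\item one fires a public input $e_0$ and then a public output $f_0$, and ends in $R_0\gb P'$;
\item the other fires a public output $f_1$ and then a public input $e_1$, and ends in $R_1\gb P'$.
\end{itemize}
All their other transitions are communications on wires.

Suppose that $e_i$ and $f_i$ are incomparable for some $i$. The events of the run to $R_i$ form a configuration, so only wire events lie strictly below $e_i$ or $f_i$. By Lemma~\ref{lem:runs}(2), we can reorder the run so that it fires these wire events first, then $e_i$ and $f_i$, and then the remaining wire events. This gives $Q\inert^*Q_0$, where $e_i$ and $f_i$ are both active in $Q_0$. Firing them gives $Q'$ with $Q'\inert^*R_i$. By Lemma~\ref{lem:inert}, $Q'\gb R_i\gb P'$, as required.

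Otherwise $e_0<f_0$ and $f_1<e_1$, and we derive a contradiction. For a wired process $R$, consider the plain runs whose visible transitions are all inputs on $a$ or outputs on $b$, and which never receive $a$ or $b$ in a visible input. Read each such input as $0$ and each such output as $1$, and let $L(R)$ be the set of resulting words.

By the recursion in Lemma~\ref{lem:runs}, the subject with which a live public event fires in a plain run is either a fixed free name, or the name received by a fixed public input. Call the event \emph{relevant} if it is an input whose subject is the fixed name $a$, or an output whose subject is the fixed name $b$. These are the only public events that the runs just described can fire, whatever names they receive. So $L(R)$ is unchanged if we require the received names to be distinct and fresh. By Lemma~\ref{lem:plain}, $L(R_0)=L(R_1)$.

Let $E$ be the poset of those live public events $e$ of $Q$ such that all public events $\le e$ are relevant. Label its inputs with $0$ and its outputs with $1$. Since $y\notin\{a,b\}$, the sets $D_i=\{e_i,f_i\}$ are downward closed subsets of $E$. The plain runs of $R_i$ are the plain continuations of the run that led to it, and wire events can be fired whenever they are needed. So by Lemma~\ref{lem:runs}, $L(R_i)$ is the language of $E\setminus D_i$. But $D_0$ and $D_1$ satisfy the hypotheses of Lemma~\ref{lem:poset}, so $L(R_0)\neq L(R_1)$.
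\end{proof}

\begin{thm}[Congruence for wired processes]\label{thm:wired}
If $P$ and $Q$ are wired and $P\gb Q$, then $P\sigma\wb Q\sigma$ for all $\sigma$. Hence $\gb$ and $\wb$ coincide on wired processes, and $C[P]\wb C[Q]$ for every context $C$ of $\Pi^{\nu,!}$.
\end{thm}

\begin{proof}
We show that $\{(P\sigma,Q\sigma) : P\gb Q \text{ and } P,Q \text{ are wired}\}$ is a weak early bisimulation. Note that for wired $R$, a transition $R\tr{\mu}R'$ gives $R\sigma\tr{\mu\sigma}R'\sigma$. Consider a transition of $P\sigma$. The prefixes in its provenance are also active in $P$. Let $y$ be fresh for $P$ and $Q$, and write $\sigma[y\mapsto m]$ for $\sigma$ updated at $y$.
\begin{itemize}
\item The transition is an output, or a communication between prefixes that have the same subject in $P$. Then it is the image under $\sigma$ of a transition of $P$. We match that transition in $Q$ and apply $\sigma$.
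\item The transition is an input of a name $m$. Then $P\tr{a\,y}P'$ by the same prefix, and the target is $P'\sigma'$ with $\sigma'=\sigma[y\mapsto m]$. We match this transition in $Q$ and apply $\sigma'$, noting that $Q\sigma'=Q\sigma$.
\item The transition is a communication between prefixes $\out bn$ and $a(x)$ of $P$, where $a\neq b$ and $a\sigma=b\sigma$. Both prefixes are then public. The target is $P'\sigma'$, where $P'$ is as in Lemma~\ref{lem:pairs} and $\sigma'=\sigma[y\mapsto n\sigma]$. That lemma gives $Q\sigma\Rightarrow Q_0\sigma\tr{\tau}Q'\sigma'$ with $Q'\gb P'$. \qedhere
\end{itemize}
\end{proof}

Together with Theorems~\ref{thm:res} and~\ref{thm:rep}, this gives the classification.

\begin{cor}[Classification]\label{cor:class}
Weak early bisimilarity and weak ground bisimilarity are congruences on $\Pi$. Neither is a congruence on $\Pi^\nu$, on $\Pi^{!}$ or on $\Pi^{\nu,!}$.
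\end{cor}

\subsection{Why the counterexamples escape}\label{sec:why}

Each counterexample defeats a different step of the proof above.

The switch contains a mutual desynchronisation. Firing $A_0$ and then $B_1$ has the same effect as firing $B_0$ and then $A_1$, and in both cases the first prefix releases the second. Lemma~\ref{lem:poset} does not apply, because $B_1$ can be released by \emph{either} of $A_0$ and $A_1$, and such dependencies do not form a partial order. Only two names in Theorem~\ref{thm:res} are not wires, and each has two senders and one receiver. So the bound of one sender per private channel in Theorem~\ref{thm:wired} cannot be raised.

This does not conflict with the theorem of~\cite{HP08} for strong bisimilarity. After its first input, $G_{a,b}(c,\nil)$ can immediately perform the output that leads to $c$. The process $G_{a,b}(\nil,c)$ needs a communication on $u$ first, and strong bisimilarity counts that step.

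The example of Section~\ref{sec:rep} defeats Lemma~\ref{lem:plain}. In a wired process, a communication on a public channel lowers the norm, so it cannot go unnoticed. With replication, such communications can form a cycle, as in~\eqref{eq:loop} followed by a call to the server.

Neither failure is an artefact of labelled semantics. Both pairs are weakly bisimilar, and hence weakly barbed equivalent~\cite{SW01}. For a fresh $z$, the context $C\mid\ov c.\ov a.\ov z$, with $C$ as in~\eqref{eq:ctx}, can reach an output on $z$ with $P$ in the hole but not with $Q$. So weak barbed equivalence and weak barbed congruence differ on $\Pi^\nu$, and on $\Pi^{!}$.

\section{Expressiveness}\label{sec:expr}

After Theorem~\ref{thm:res}, one might still hope that a few substitutions suffice for checking congruence of finite choice-free processes: say, those that identify a single pair of names. This section shows that no way of identifying names can be left out. The reason is that the switch lets bisimilarity test whether two names are equal, although the calculus has no matching operator.

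Fix a finite set $V$ of names with $o\in V$. The \emph{kernel} of a substitution $\sigma$ is the equivalence relation $\{(a,b)\in V^2 : a\sigma=b\sigma\}$. Since $\wb$ is invariant under injective renaming, whether $P\sigma\wb Q\sigma$ holds for processes with free names in $V$ depends only on this kernel. There is no other constraint.

\begin{thm}[Arbitrary sets of substitutions]\label{thm:univ}
For every set $\Phi$ of equivalence relations on $V$ there are $P,Q\in\Pi^\nu$, with free names in $V$, such that for all $\sigma$
\[ P\sigma\wb Q\sigma \quad\text{if and only if}\quad \text{the kernel of }\sigma\text{ is in }\Phi. \]
\end{thm}

The construction uses two auxiliary names $c,d$. We keep them out of the reach of substitutions by creating them privately and then announcing them:
\[ \seal(X)=(\nu c,d)\,\out oc.\out od.X. \]

\begin{lem}[Cancelling prefixes]\label{lem:cancel}
If $d.X\wb d.Y$ then $X\wb Y$. If $c,d,o$ are distinct, then $\seal(X)\wb\seal(Y)$ if and only if $X\wb Y$.
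\end{lem}

\begin{proof}
Suppose that $d.X\wb d.Y$, or that $\seal(X)\wb\seal(Y)$. Matching the leading prefixes in both directions gives $Y\Rightarrow Y'\wb X$ and $X\Rightarrow X'\wb Y$. So $Y$ can match any transition of $X$ up to $\wb$, by first moving to $Y'$, and symmetrically. Hence $X\wb Y$. The remaining implication holds because $\wb$ is preserved by output prefix and restriction.
\end{proof}

\begin{lem}[Connectives]\label{lem:conn}
Let $X,Y,X',Y'$ be finite, and let $a,b$ be names, possibly equal. Let $c,d$ be distinct and fresh for all of these and for $o$. Write $\hat Z$ for $c.d.Z$.
\begin{enumerate}
\item $c.X\mid d.X'\wb c.Y\mid d.Y'$ if and only if $X\wb Y$ and $X'\wb Y'$.
\item $a.\hat X\mid b.\hat Y\wb a.\hat Y\mid b.\hat X$ if and only if $a=b$ or $X\wb Y$.
\item $G_{a,b}(\hat X,\hat Y)\wb G_{a,b}(\hat Y,\hat X)$ if and only if $a\neq b$ or $X\wb Y$.
\end{enumerate}
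\end{lem}

\begin{proof}
All input prefixes in these contexts have unused variables, so the contexts preserve $\wb$. The right-to-left directions follow from this, from commutativity of $\mid$ in (2), and from Lemma~\ref{lem:switch}(1) in (3). For the other directions, we use that restricting a name preserves $\wb$, and removes up to $\wb$ any parallel component that waits for input on it when no other component mentions it except in the same way.

(1) Restricting $c$ gives $d.X'\wb d.Y'$, and restricting $d$ gives $c.X\wb c.Y$. Apply Lemma~\ref{lem:cancel}.

(2) Let $a\neq b$, and let the left process perform inputs on $a$, $c$ and $b$, in that order. No output is active on either side during these steps, so there are no $\tau$-transitions and the answers are forced. We obtain $d.X\mid\hat Y\wb d.Y\mid\hat X$. Restricting $c$ gives $d.X\wb d.Y$, and Lemma~\ref{lem:cancel} applies.

(3) Let $a=b$, and drop the subscripts. By Lemma~\ref{lem:switch}(2), the left process has a weak input on $c$ to a process bisimilar to
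\[ K=d.X\mid T(\hat X,\hat Y), \]
which can input on $a$. By Lemma~\ref{lem:switch}(2) and (3), the processes that the right side reaches silently are, up to $\wb$,
\[ G(\hat Y,\hat X),\qquad \hat Y\mid T(\hat Y,\hat X),\qquad \hat Y\mid\hat Y\mid\hat X\mid\hat X. \]
So each of its weak inputs on $c$ leads, up to $\wb$, either to $K'=d.Y\mid T(\hat Y,\hat X)$, or to a parallel composition of inputs on $c$ and $d$. The latter has no weak input on $a$. Hence $K\wb K'$.

By Lemma~\ref{lem:switch}(3), $K$ moves silently to a process bisimilar to $d.X\mid\hat X\mid\hat Y\mid\hat Y$, which has no weak input on $a$. Since $K'$ does have one, it must answer by taking its only $\tau$-transition. Therefore
\[ d.X\mid\hat X\mid\hat Y\mid\hat Y\;\wb\;d.Y\mid\hat Y\mid\hat X\mid\hat X. \]
Restricting $c$ gives $d.X\wb d.Y$, and Lemma~\ref{lem:cancel} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
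Let $\varphi$ be a Boolean combination of equations between names in $V$. A pair $(P,Q)$ of finite processes with free names in $V$ \emph{defines} $\varphi$ if $P\sigma\wb Q\sigma$ holds exactly when $\sigma$ satisfies $\varphi$. The pair $(\nil,\nil)$ defines truth, and $(\ov o,\nil)$ defines falsity.

Suppose that $(X,Y)$ defines $\varphi$, that $(X',Y')$ defines $\varphi'$, and that $a,b\in V$. Apply $\seal$ to both processes in each of the three parts of Lemma~\ref{lem:conn}. All constructions commute with a substitution $\sigma$, provided that we choose $c,d$ fresh for it and read $o\sigma$ for $o$. By Lemmas~\ref{lem:cancel} and~\ref{lem:conn}, the three sealed pairs define
\[ \varphi\wedge\varphi',\qquad (a=b)\vee\varphi,\qquad (a\neq b)\vee\varphi. \]
Hence every formula in conjunctive normal form is definable. Membership of the kernel in $\Phi$ is such a formula, with one clause for each equivalence relation outside $\Phi$.
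\end{proof}

\begin{exa}
Let $\Phi$ contain every equivalence relation on $V$ except the universal one. The resulting processes remain bisimilar under every substitution, unless it maps all of $V$ to a single name. Since $V$ can be arbitrarily large, no bound on the number of identifications suffices for checking congruence.
\end{exa}

\section{Conclusion and related work}

In the synchronous pi-calculus without choice and matching, weak bisimilarity is a congruence exactly when restriction and replication are both absent. This answers the question of Hirschkoff and Pous in the negative. For finite processes, congruence survives if private channels are wires, and fails once they may have two senders. We have not determined whether a single merge suffices for a counterexample. Nor have we determined whether branching bisimilarity is a congruence on $\Pi^{!}$, since Theorem~\ref{thm:rep} concerns weak bisimilarity only.

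The closest work is that of Hirschkoff and Pous~\cite{HP08,HP10}. The notion of mutual desynchronisation, and its role in proving substitution closure, are theirs. They also observe that strong and weak bisimilarity coincide in CCS with only prefixing and parallel composition, so the entry for $\Pi$ in Corollary~\ref{cor:class} is to be expected from their results. The extension to wires is new, and rests on Lemma~\ref{lem:poset}. That lemma applies to arbitrary finite partial orders and needs only equality of languages.

Boreale and Sangiorgi~\cite{BS98} show that certain causal bisimilarities are congruences without matching, and that interleaving bisimilarity also needs a constraint on output. Our switch borrows from example~\eqref{eq:known} the use of a private channel to join an input with an output. That example relies on replication to ensure that firing a prefix leaves the supply of prefixes unchanged. Our two merges achieve as much of this as is needed with only four public prefixes. Xu~\cite{Xu22} compares strong and weak bisimilarity in CCS and higher-order CCS without restriction. These calculi do not pass names, so congruence there does not involve identifying channels.

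We take the term provenance from {\AA}man Pohjola~\cite{AP20}, who treats it as information that communication uses and bisimulation discards, and who simulates a choice by tagged prefixes running in parallel. Recording prefix occurrences on transitions goes back to the proved transitions of Boudol and Castellani~\cite{BC88}. Encodings of choice in the pi-calculus, such as those of Nestmann and Pierce~\cite{NP00}, also place summands in parallel and coordinate them through private channels. The switch is not an encoding of that kind, because its unchosen prefixes remain visible. What Theorems~\ref{thm:res} and~\ref{thm:univ} show is that making those prefixes indistinguishable already suffices to bring back the dependence on substitutions.

\end{document}
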